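\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}

\newcommand{\NN}{\mathbb N}
\newcommand{\UM}{\mathbb U}
\newcommand{\cc}{\mathbf c}
\newcommand{\dd}{\mathbf d}
\newcommand{\uc}{\underline{\mathbf c}}
\newcommand{\ud}{\underline{\mathbf d}}
\newcommand{\cmax}{\mathbf c_{\max}}
\newcommand{\Om}{\Omega}
\newcommand{\DD}{\mathcal D}
\newcommand{\DII}{\Delta^0_2}
\newcommand{\Halt}{\emptyset'}
\newcommand{\leT}{\le_T}
\newcommand{\eps}{\varepsilon}
\newcommand{\BB}{\mathit{BB}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\uhr}[1]{\!\upharpoonright_{#1}}
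\newcommand{\head}[1]{\medskip\noindent\emph{#1}\ }
\DeclareMathOperator{\Mod}{Mod}

\begin{document}
\title{Cost functions and Turing ideals beyond $K$-triviality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Turing ideals that have so far been described by cost functions all
consist of $K$-trivial sets. We show that $K$-triviality is not the limit.
The sets that obey some cost function dominating every computable summable
sequence form a Turing ideal of superlow sets, which properly contains the
$K$-trivials. So do the sets obeying one explicit cost function. There is no
largest ideal given by a cost function, and we determine the cost functions
that hold in all such ideals. The $K$-trivial sets are singled out by another
property: they are the oracles that are low for some cost function. We also
prove a conjecture of Nies on cost functions and minimal pairs.
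\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since 2005, a number of ideals in the Turing degrees have been described by
bounding the total cost of the changes in a computable approximation.
\begin{itemize}
\item[(a)] A set $A$ is $K$-trivial if $K(A\uhr n)\le K(n)+O(1)$, where $K$ is
prefix-free complexity. Nies~\cite{Nies:AM} proved that these sets form a
Turing ideal. They are the sets obeying the cost function $\Om_s-\Om_x$, where
$\Om$ is Chaitin's halting probability~\cite{Nies:calculus}.

\item[(b)] Greenberg, Miller and Nies~\cite{GMN} obtained a dense chain of
ideals from the cost functions $(\Om_s-\Om_x)^p$, for rational $p\in(0,1)$.
With Turetsky~\cite{GMNT}, they obtained further ideals from cost functions
associated with fragments of $\Om$.

\item[(c)] The strongly jump traceable c.e.\ sets form an ideal. Greenberg and
Nies~\cite{GN} described it by a family of cost functions, the benign ones.
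\end{itemize}

The ideals in (b) and (c) are contained in the one in (a). The proofs in (b)
also depend on (a). To show closure under Turing reducibility, one first notes
that a set obeying the cost function is $K$-trivial, and then uses that $\Om$
is Martin-L\"of random (ML-random) relative to it. One might therefore expect
that the $K$-trivials are the largest ideal of this kind.

We show that they are not. The closure argument needs only one property of
$\Om$: its tails $\Om-\Om_t$ eventually exceed the terms of any computable
convergent series. Many cost functions that do not imply $K$-triviality share
this property.

\subsection{Background on cost functions and ideals}

We follow the terminology of Nies~\cite{Nies:calculus}. General references
are \cite{DH,Nies:book}.

\begin{deff}
A \emph{cost function} is a computable function $\cc$ from $\NN\times\NN$ to
the non-negative rationals. Let $\seq{A_s}$ be a sequence of finite sets that
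converges pointwise to $A$. Its \emph{cost at stage} $s>0$ is $\cc(x,s)$ for
the least $x<s$ with $A_s(x)\ne A_{s-1}(x)$, and $0$ if there is no such $x$.
The set $A$ \emph{obeys} $\cc$, or is a \emph{model} of $\cc$, if some
computable sequence of this kind has finite total cost. We write
$A\models\cc$, and let $\Mod(\cc)$ be the class of models of $\cc$. We write
$\cc\to\dd$ if $\Mod(\cc)\subseteq\Mod(\dd)$.
\end{deff}

Let $\uc(x)=\liminf_s\cc(x,s)$. The \emph{limit condition} says that
$\lim_x\uc(x)=0$. A cost function is \emph{monotonic} if it is nonincreasing
in $x$, nondecreasing in $s$, and vanishes for $x\ge s$.

\begin{deff}
A cost function $\cc$ is \emph{admissible} if it is monotonic, has the limit
condition, and $0<\uc(x)<\infty$ for each $x$. A \emph{cost ideal} is a class
$\Mod(\cc)$, with $\cc$ admissible, that is closed downward under $\leT$.
\end{deff}

Admissibility only removes the trivial monotonic cases. If $\uc(x)=0$ for some
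$x$ then all $\DII$ sets are models, and without the limit condition all
models are computable. Finiteness of $\uc$ can be arranged by altering $\cc$
at finitely many $x$. See \cite[Section~2]{Nies:calculus}. Since $\Mod(\cc)$
is closed under $\oplus$, a cost ideal is a Turing ideal.

Nies~\cite{Nies:calculus} compares cost functions to the sentences of a
logic, and asks which ideals below $\mathbf 0'$ they axiomatize. He shows that
$\Mod(\cc)$ is always closed under reductions with use bounded by the
identity. He also considers the cost function $\cmax$, whose limit function is
$\max_{w>x}2^{-K(w)}$, and proves that it is strictly weaker than the cost
function for $K$-triviality. We will see that $\cmax$ is the boundary for cost
ideals.

\subsection{Overview of our results}

By a \emph{summable sequence} we always mean a computable sequence of
non-negative rationals with a finite sum.

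\begin{deff}\label{def:dominant}
An admissible cost function $\cc$ is \emph{dominant} if for each summable
sequence $\seq{\eps_t}$ we have $\eps_t\le\uc(t)$ for almost all $t$. Let
$\DD$ be the class of sets that obey some dominant cost function.
\end{deff}

This definition has no parameters, and mentions neither randomness nor a
universal machine. Our main result is the following.

\begin{thm}\label{thm:main}
\textup{(i)} $\DD$ is a Turing ideal. It is generated by its c.e.\ members,
and all its members are superlow.

\textup{(ii)} There is a cost ideal contained in $\DD$ that properly contains
the $K$-trivial sets.
\end{thm}

Part (i) is proved in Section~\ref{s:dominant} and part (ii) in
Section~\ref{s:single}. The cost function in (ii) is explicit. If $\ell_t$ is
the length of the $t$-th string to enter the domain of the universal
prefix-free machine, we can take
\[
\cc(x,s)=\max_{x<t\le s}\ \min\bigl((\ell_t+1)2^{-\ell_t},\ \Om_s-\Om_t\bigr).
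\]
Proper ideals above the $K$-trivials were known to exist; for instance, there
is a low upper bound~\cite{KS:09}. What is new is that one of them is
axiomatized by a cost function. This ideal has c.e.\ members that are not low
for ML-randomness, and by~\cite{HNS} no Turing incomplete ML-random set
computes such a member. So the earlier closure arguments do not apply to it.

We next locate the boundary.

\begin{thm}\label{thm:boundary}
An admissible cost function $\dd$ is obeyed by every member of every cost
ideal if and only if $\cmax\to\dd$. There is no largest cost ideal.
\end{thm}

One direction is proved in Section~\ref{s:closure}, the other in
Section~\ref{s:single}. For the cost functions obtained by rescaling $\cmax$
we give a complete classification (Theorem~\ref{thm:scale}).

In Section~\ref{s:lowness} we ask what does distinguish the $K$-trivial sets.
Call an oracle $B$ \emph{low for} $\cc$ if every set with a $B$-computable
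approximation of finite $\cc$-cost obeys $\cc$.

\begin{thm}\label{thm:lowness}
A set is $K$-trivial if and only if it is low for some admissible cost
function.
\end{thm}

Thus the $K$-trivials are the largest class $\Mod(\cc)$, for admissible $\cc$,
that does not grow when one of its members is used as an oracle. In
Section~\ref{s:minpair} we prove the conjecture on minimal pairs stated at the
end of~\cite{Nies:calculus}.

We do not obtain a purely algebraic criterion for an arbitrary admissible cost
function to define an ideal. The general criterion in
Theorem~\ref{thm:criterion} still refers to the models.

\section{Basics}

For non-negative functions we write $g\lesssim h$ if $g=O(h)$, and
$g\asymp h$ if $g\lesssim h\lesssim g$. Let $\UM$ be the standard universal
prefix-free machine. We enumerate its domain so that exactly one string enters
at each stage $t\ge1$. Let $\ell_t$ be the length of this string, and let
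\[
\delta_t=2^{-\ell_t},\qquad \Om_s=\sum_{1\le t\le s}\delta_t,\qquad
\cc_\Om(x,s)=\Om_s-\Om_x\quad(x\le s).
\]
A maximum over the empty set is $0$. The code of a tuple is at least as large
as each of its components.

\subsection{Known facts and conventions}

\begin{fact}[Nies~\cite{Nies:calculus}, Sections 2--4]\label{fact:known}
Let $\cc$ and $\dd$ be admissible.
\begin{itemize}
\item[(i)] $\Mod(\cc)$ is closed under $\oplus$. Each model of $\cc$ is
$\omega$-c.e., and is Turing below a c.e.\ model. Each c.e.\ model has a
computable enumeration of finite cost.
\item[(ii)] $\cc\to\dd$ if and only if $\ud\lesssim\uc$.
\item[(iii)] $\Mod(\cc_\Om)$ is the class of $K$-trivial sets. We have
$\sum_{w>x}2^{-K(w)}\asymp\Om-\Om_x$, and
$\sum_{t>x}\eps_t\lesssim\Om-\Om_x$ for each summable sequence $\seq{\eps_t}$.
\end{itemize}
\end{fact}

Some $\DII$ set is not $\omega$-c.e. So by (i), no cost ideal contains a
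Turing complete set.

Whenever $A$ is a c.e.\ model of an admissible $\cc$, we fix an enumeration
$\seq{A_s}$ of finite cost and write $a_s$ for its cost at stage $s$. The
sequence $\seq{a_s}$ is summable. By monotonicity,
\begin{equation}\label{eq:pay}
A_s\uhr u\ne A_{s-1}\uhr u\ \text{ and }\ r\le s
\quad\Rightarrow\quad \cc(u,r)\le a_s .
\end{equation}

The use of a computation is one more than its largest oracle query. A
computation that converges at stage $s$ has use less than $s$. Given a
reduction to $A$, we write $u(x)$ for its use on input $x$, and $u_s(x)$ for
the use at stage $s$ if the computation then converges. Call the reduction
\emph{regular} if on input $x$ it first carries out the computations for all
smaller inputs, and it queries the oracle at $x$ and at its own output. Every
total $f\leT A$ has a regular reduction. For such a reduction, $u$ is
nondecreasing and $u>f$. If $u_s(x)$ is defined then $x<u_s(x)<s$, and
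$u_s(y)$ is defined and at most $u_s(x)$ for all $y<x$.

\subsection{The cost function $\cmax$}

Let
\[
\mu(x)=\max_{t>x}\delta_t,\qquad \alpha(x)=\min_{t>x}\ell_t,\qquad
\BB(k)=\max\{t\colon \ell_t\le k\}.
\]
Thus $\mu=2^{-\alpha}$, and $\BB$ is the busy beaver function for $\UM$. The
following is folklore.

\begin{fact}\label{fact:mu}
For each summable sequence $\seq{\eps_t}$ we have $\eps_t\lesssim\mu(t)$.
Furthermore, $\alpha(x+1)\le\alpha(x)+O(1)$ and
$\mu(x)\asymp\max_{w>x}2^{-K(w)}$.
\end{fact}

\begin{proof}
From $t$ we can compute a number $n$ that is not the output of any of the
first $t$ strings in the domain of $\UM$. A shortest description of $n$ enters
after stage $t$. Hence
\[
\eps_t\lesssim 2^{-K(t)}\lesssim 2^{-K(n)}\le\mu(t).
\]
Taking $\eps_t=\delta_t$ gives the last statement. It also gives
$\mu(x)=\max(\delta_{x+1},\mu(x+1))\lesssim\mu(x+1)$.
\end{proof}

We let $\cmax(x,s)=\max_{x<t\le s}\delta_t$, so that its limit function is
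$\mu$. By Facts~\ref{fact:known}(ii) and~\ref{fact:mu}, it has the same models
as the cost function of that name in~\cite{Nies:calculus}.

\begin{fact}\label{fact:dominant}
An admissible cost function $\cc$ is dominant if and only if
$\lim_x\uc(x)/\mu(x)=\infty$. The cost function $\cc_\Om$ is dominant.
\end{fact}

\begin{proof}
Suppose $\cc$ is dominant and $N\in\NN$. If $x$ is large then
$\uc(x)\ge\uc(t)\ge N\delta_t$ for all $t>x$, so $\uc(x)\ge N\mu(x)$. The
converse follows from Fact~\ref{fact:mu}.

If $\seq{\eps_t}$ is summable, the intervals $(\Om_t,\Om_t+\eps_t)$ form a
Solovay test. Only finitely many of them contain $\Om$. So
$\Om-\Om_t\ge\eps_t$ for almost all $t$.
\end{proof}

This way of forcing $\Om$ to grow goes back to Ku\v cera and
Slaman~\cite{KS:01}; also see~\cite{BS}. The next fact is due to
G\'acs~\cite{Gacs}, in the language of moduli of convergence; see
Andreev~\cite[Thm.~2]{Andreev}. We include a short proof.

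\begin{fact}\label{fact:gap}
It is not the case that $\Om-\Om_x\lesssim(\alpha(x)+1)\mu(x)$.
\end{fact}

\begin{proof}
Assume otherwise. Call $t\ge 1$ a record if $\ell_t<\alpha(t)$. The function
$(k+1)2^{-k}$ is nonincreasing. So there is $C\in\NN$ such that $\Om$ lies in
\[
I_t=\bigl(\Om_t,\ \Om_t+C(\ell_t+1)\delta_t\bigr)
\]
whenever $t$ is a record. Let $F=\sum_{t\ge1}\mathbf 1_{I_t}/(\ell_t+1)$. This
function is lower semicomputable and $\int F\le C$. So the sets
$\{F>C2^n\}$ form a ML-test, and $F(\Om)$ is finite.

Each value $\alpha(x)$ equals $\ell_t$ for a record $t$, namely the last $t>x$
with $\ell_t=\alpha(x)$. The range of $\alpha$ is infinite, and has bounded
gaps by Fact~\ref{fact:mu}. Hence $F(\Om)=\infty$, a contradiction.
\end{proof}

\section{Closure under Turing reducibility}\label{s:closure}

In this section $\cc$ is admissible. We show that its models form an ideal
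exactly when none of them can speed up the convergence of $\uc$ to $0$. We
then derive a lower bound on $\uc$.

\subsection{A look-ahead argument}

The following argument is used for the powers of $\cc_\Om$ in
\cite[Section~2]{GMN}.

\begin{lemma}\label{lem:transfer}
Let $A$ be a c.e.\ model of $\cc$, and let $X=\Phi^A$ with use function $u$.
If $\dd$ is admissible and $\ud\lesssim\uc\circ u$, then $X\models\dd$.
\end{lemma}

\begin{proof}
Choose $N$ such that $\ud(x)<N\uc(u(x))$ for all $x$. We can compute stages
$s_0<s_1<\cdots$ such that, for all $x\le i$, $\Phi^A(x)[s_i]$ converges and
\[
\dd(x,i+1)<N\cc(u_{s_i}(x),s_i).
\]
Let $X_i=\{x\le i\colon\Phi^A(x)[s_i]=1\}$. This is a computable approximation
of $X$. If $x\le i$ and $X_{i+1}(x)\ne X_i(x)$, then $A\uhr{u_{s_i}(x)}$
changes at some stage $t\in(s_i,s_{i+1}]$. By~\eqref{eq:pay},
$\dd(x,i+1)<Na_t$. So the total $\dd$-cost is at most $N\sum_ta_t$.
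\end{proof}

\subsection{Forcing an approximation to pay}\label{ss:moves}

We isolate a device from the proof of \cite[Thm.~3.4]{Nies:calculus}. Let
$E^0,E^1,\dots$ list the partial computable sequences of finite sets. Suppose
we are building an approximation $\seq{X_s}$ with $X_0=\emptyset$, and one of
our strategies plays against $E=E^e$. The number $x$ is \emph{playable at
stage $s$ via $j$} if
\begin{itemize}
\item $j<s$, the set $E_j$ has been computed by stage $s$, and
$E_j(x)=X_{s-1}(x)$;
\item $0<\cc(x,s)\le2\cc(x,j)$;
\item if the strategy has moved before, and $(x',j')$ was its last move, then
$j>j'$ and $E_j(x')=X_{s-1}(x')$.
\end{itemize}
In this case the strategy may make the \emph{move} $(x,j)$, which is to let
$X_s(x)=1-X_{s-1}(x)$.

\begin{lemma}\label{lem:moves}
Suppose that $E$ is total, and that $E$ and $\seq{X_s}$ converge to the same
set. Let $(x_1,j_1),(x_2,j_2),\dots$ be the moves of the strategy. Suppose
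that after its $m$-th move, $X(x_m)$ does not change before its next move (or
ever, if there is none).
\begin{itemize}
\item[(i)] The cost of $E$ at the stages after $j_m$ is at least
$\sum_{n\ge m}\cc(x_n,j_n)$.
\item[(ii)] If there are only finitely many moves, then for all $x$ and $n$,
at almost every stage $x$ is playable via some $j\ge n$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The value $E_j(x_n)$ changes at some $j\in(j_n,j_{n+1}]$, or at some
$j>j_n$ if the $n$-th move is the last. Since $\cc(x_n,j_n)>0$ we have
$x_n<j_n$. So the cost at stage $j$ is at least $\cc(x_n,j_n)$.

(ii) Let $(x',j')$ be the last move, if there is one. Take $j>n,j'$ so large
that $E_j$ is correct on $x$ and $x'$, and $\uc(x)\le2\cc(x,j)$. This $j$
works at all large stages.
\end{proof}

\begin{thm}\label{thm:criterion}
$\Mod(\cc)$ is a cost ideal if and only if $\uc\lesssim\uc\circ f$ for every
total function $f$ that is computable in a model of $\cc$.
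\end{thm}

\begin{proof}
$\Leftarrow$: This follows from Fact~\ref{fact:known}(i) and
Lemma~\ref{lem:transfer}.

$\Rightarrow$: Suppose the condition fails for $f\leT A$, where
$A\models\cc$. We may assume that $A$ is c.e. Let $u$ be the use of a regular
reduction of $f$ to $A$. For each $\eps>0$ there are infinitely many $x$ such
that $\uc(u(x))<\eps\,\uc(x)$. We build a c.e.\ set $Y\models\cc$ and a set
$X\leT A\oplus Y$ meeting the requirements
\[
R_e\colon\ E^e\text{ is an approximation of }X\ \Rightarrow\
\text{its total cost exceeds }1 .
\]
An approximation of finite cost can be given cost at most $1$ by replacing its
first terms by copies of a later one. So $X\not\models\cc$, while
$A\oplus Y\models\cc$.

Each $R_e$ has a bound $b$, at first equal to $e$, and a score, at first $0$.
When $R_e$ is initialized at stage $s$, it forgets its moves, resets its score
to $0$, and lets $b=s+e$. Its \emph{candidate} at stage $s$ is the least $x>b$,
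if there is one, such that $u_s(x)$ is defined and
\[
2\cc(u_s(x),s)<2^{-b}\cc(x,s).
\]

\head{Construction.} At stage $s>0$ look for the least $e<s$ such that the
score of $R_e$ is at most $1$ and its candidate $x$ is playable against $E^e$,
say via $j$. If $e$ exists, $R_e$ makes the move $(x,j)$ and adds $\cc(x,j)$
to its score. It puts $\seq{u_s(x),x,n}$ into $Y$, for the least $n$ such that
this number is not yet in $Y$. It initializes all $R_{e'}$ with $e'>e$.

\head{Verification.} The move costs $Y$ at most
$\cc(u_s(x),s)\le2^{-b}\cc(x,j)$. So while its bound is $b$, the requirement
$R_e$ causes a cost of at most $2^{-b}(1+\uc(0))$. Since
$\sum_{s,e}2^{-s-e}$ is finite, $Y\models\cc$.

Suppose inductively that $R_e$ is initialized only finitely often, and let $b$
be its final bound. Take $x^*>b$ with $2\uc(u(x^*))<2^{-b}\uc(x^*)$. At each
large stage $s$ the candidate exists and is at most $x^*$. A move at such a
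stage adds at least $\cc(x^*,s)/2\ge\uc(x^*)/4$ to the score. So $R_e$ moves
only finitely often. As only the $R_e$ with $e<x$ can change $X(x)$, the limit
$X$ exists.

Now suppose that $E^e$ approximates $X$. Because of the initializations,
Lemma~\ref{lem:moves} applies to the moves of $R_e$ after it was last
initialized. By (ii) of the lemma, applied to all $x\le x^*$, the final score
exceeds $1$. By (i), $R_e$ is met.

Finally we compute $X(x)$ from $A\oplus Y$. Using $A$, find a stage from which
on $u_s(x)=u(x)$. Using $Y$, find the least $n$ with
$\seq{u(x),x,n}\notin Y$. Go to a later stage by which all $\seq{u(x),x,m}$
with $m<n$ have entered $Y$. After this stage $X(x)$ does not change.
\end{proof}

\subsection{A lower bound for cost ideals}

\begin{thm}\label{thm:lower}
If $\Mod(\cc)$ is a cost ideal then $\cc\to\cmax$.
\end{thm}

\begin{proof}
For $t\ge1$ let $x_t$ be the least $x$ such that $\cc(x,t)\le\delta_t$. Since
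$\delta_t\to0$ and $\uc$ is positive, $x_t\to\infty$. At stage $t$ put
$\seq{x_t,n}$ into a set $D$, for the least $n$ such that this number is not
yet in $D$. This costs at most $\delta_t$, so $D\models\cc$.

With oracle $D$ we can find how often each number occurs as an $x_t$. So $D$
computes the function $f(x)=\max\{t\colon x_t\le x+1\}$. If $x_t>0$ then
$t\le f(x_t-1)$, and Theorem~\ref{thm:criterion} yields
\[
\delta_t<\cc(x_t-1,t)\le\uc(x_t-1)\lesssim\uc(f(x_t-1))\le\uc(t).
\]
Thus $\delta_t\lesssim\uc(t)$. Since $\uc$ is nonincreasing,
$\mu\lesssim\uc$. Now apply Fact~\ref{fact:known}(ii).
\end{proof}

\section{Dominant cost functions}\label{s:dominant}

\subsection{The busy beaver function}

The main step is to show that a model of a dominant cost function cannot get
from a busy beaver number to one that is much later. The conclusion of the
following lemma says that $\psi(k,\BB(2k))<\BB(2k+O(1))$.

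\begin{lemma}\label{lem:BB}
Let $A$ be a c.e.\ model of a dominant cost function $\cc$, and let $\psi$ be
a partial $A$-computable function. For the $k$ such that $\psi(k,\BB(2k))$ is
defined, we have
\[
4^{-k}\lesssim\mu\bigl(\psi(k,\BB(2k))\bigr).
\]
\end{lemma}

\begin{proof}
Let $\psi=\Phi^A$, where the use of each computation exceeds its output. Let
$\BB_s(n)=\max\{t\le s\colon\ell_t\le n\}$.

We want a summable sequence that has a term of size $4^{-k}$ beyond the use of
the $k$-th computation. We cannot place such a term whenever a computation
appears, because $A$ may destroy computations at almost no cost. Instead we
start with a tiny term. We double it only when the cost of destroying the
computation would cover the loss. This keeps the sequence summable, and then
dominance makes the cost rise far enough for the next doubling.

At any time each $k$ has at most one \emph{task}. A task has a use $u$ and a
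size $r\le4^{-k}$, which is a power of $2$. It is \emph{full} if $r=4^{-k}$,
and \emph{growing} otherwise.

\head{Construction.} At stage $s>0$ do the following.
\begin{itemize}
\item[1.] Cancel the task of $k$, with use $u$, if
$A_s\uhr u\ne A_{s-1}\uhr u$ or $\ell_s\le2k$.
\item[2.] Consider the growing tasks in turn. If a task has use $u$ and size
$r$, if $2r\le\cc(u,s)$, and if no growing task has size $2r$, then give it
the new size $2r$.
\item[3.] For each $k<s$ without a task such that $\Phi^A(k,\BB_s(2k))[s]$
converges, create a task with the use of this computation. Give it size
$2^{-n}$, where $n>2k$ and $n$ exceeds all exponents used so far.
\end{itemize}
Let $\eps_s$ be the sum of the sizes that were given at stage $s$.

\head{Verification.} At each moment the growing tasks have distinct sizes, and
so do the full tasks.

\begin{claim}
The sequence $\seq{\eps_s}$ is summable.
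\end{claim}

The sizes given to one task add up to at most twice its last size. So it
suffices to bound the sum of the last sizes. The tasks that are never doubled
contribute at most $1$. The tasks that are never cancelled contribute at most
$\sum_k4^{-k}$.

Consider a task that was doubled, and is cancelled at stage $s$. If
$A\uhr u$ changed, its size is at most $a_s$ by~\eqref{eq:pay}. Otherwise its
size is at most $4^{-k}\le\delta_s$. At most two of the tasks cancelled at
stage $s$ have any given size. So together they contribute at most
$4\max(a_s,\delta_s)$. This proves the claim.

\begin{claim}
Almost every task that is never cancelled becomes full.
\end{claim}

Call a task \emph{stuck} if it is never cancelled and never becomes full. Let
$S$ be the set of $n$ such that $2^{-n}$ is the final size of a stuck task.
Distinct stuck tasks have distinct final sizes, so we have to show that $S$ is
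finite.

Take a stuck task with use $u$ that received its final size $r$ at stage
$t>u$. If $\uc(u)\le2r$ then $\uc(t)<3\eps_t$. Since $\cc$ is dominant, this
happens for only finitely many $t$, and hence for only finitely many tasks.

If $\uc(u)>2r$, then at each large stage the task is held back by a growing
task of size $2r$. While our task has size $r$, no other task can newly
acquire size $2r$: a task created later is smaller, and cannot pass through
size $r$. So it is always the same task that holds it back, and that task is
stuck.

Thus $n\in S$ implies $n-1\in S$, with finitely many exceptions. If $S$ were
infinite it would be cofinite. But each $k$ contributes at most one element to
$S$, and this element exceeds $2k$. So $S$ has at most $(n+1)/2$ elements up
to $n$. This proves the claim.

\medskip

If $\psi(k,\BB(2k))$ is defined then $k$ has a task that is never cancelled,
and its use $u$ is the use of the true computation. For almost all such $k$
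this task becomes full at a stage $t>u$. By Fact~\ref{fact:mu},
\[
4^{-k}\le\eps_t\lesssim\mu(t)\le\mu\bigl(\psi(k,\BB(2k))\bigr).
\]
The finitely many other $k$ only affect the constant.
\end{proof}

\begin{cor}\label{cor:alpha}
If $A\in\DD$ and $f\leT A$ is total, then $\mu\lesssim\mu\circ f$. That is,
$\alpha(f(x))\le\alpha(x)+O(1)$.
\end{cor}

\begin{proof}
We may assume that $A$ is c.e.\ and $f$ is increasing. Given $x$, let $k$ be
least such that $\alpha(x)\le2k$. Then $x<\BB(2k)$. By Lemma~\ref{lem:BB},
\[
\mu(x)\le2\cdot4^{-k}\lesssim\mu(f(\BB(2k)))\le\mu(f(x)).\qedhere
\]
\end{proof}

\subsection{The ideal $\DD$}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
By Fact~\ref{fact:known}(i), each member of $\DD$ is Turing below a c.e.\
member. The pointwise minimum of two dominant cost functions is dominant, so
$\DD$ is closed under $\oplus$. For the rest of the proof let $A$ be a c.e.\
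model of a dominant cost function $\cc$.

\head{Downward closure.} Let $X\leT A$ via a regular reduction with use $u$.
Define
\[
\dd(x,s)=\max\{\cc(u_r(x),r)\colon r\le s\text{ and }u_r(x)
\text{ is defined}\}.
\]
This cost function is monotonic, and $\uc(u(x))\le\ud(x)\le\uc(x)$. So it is
admissible. By Corollary~\ref{cor:alpha},
\[
\frac{\ud(x)}{\mu(x)}\gtrsim\frac{\uc(u(x))}{\mu(u(x))}\longrightarrow\infty,
\]
so $\dd$ is dominant.

We check that $\ud\lesssim\uc\circ u$. Suppose $u_r(x)$ is defined. If this
computation is final then $\cc(u_r(x),r)\le\uc(u(x))$. Otherwise it is
destroyed at a stage $t>r>x$. By~\eqref{eq:pay}, Fact~\ref{fact:mu},
Corollary~\ref{cor:alpha} and Fact~\ref{fact:dominant},
\[
\cc(u_r(x),r)\le a_t\lesssim\mu(t)\le\mu(x)\lesssim\mu(u(x))
\lesssim\uc(u(x)).
\]
The constants do not depend on $x$ or $r$. Now $X\models\dd$ by
Lemma~\ref{lem:transfer}, so $X\in\DD$.

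\head{Superlowness.} It suffices to show that $A'$ is $\omega$-c.e. For
$k\in A'$ let $v(k)$ be the use of $\Phi_k^A(k)$. Apply Lemma~\ref{lem:BB} to
$\psi(k,y)=v(k)$. Since $\mu\lesssim\uc$, there is a rational $\eta>0$ such
that $\uc(v(k))>\eta4^{-k}$ for all $k\in A'$.

At stage $s$ guess that $k\in A'$ if $\Phi_k^A(k)[s]$ converges with a use $v$
such that $\cc(v,s)>\eta4^{-k}$. The guess is correct in the limit. If a
positive guess is withdrawn at stage $t$ then $a_t>\eta4^{-k}$. So the guess
changes $O(4^k)$ times.
\end{proof}

\subsection{Rescaling $\cmax$}

Let $\varphi$ be a computable nonincreasing sequence of positive rationals
with limit $0$. Let
\[
\dd_\varphi(x,s)=\max_{x<t\le s}\varphi(\ell_t).
\]
This is an admissible cost function with limit function $\varphi\circ\alpha$.
For $\varphi(k)=2^{-k}$ it is $\cmax$. The next proposition is related to the
construction of a Turing complete weakly $K$-trivial set by Melnikov and
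Nies~\cite{MN}.

\begin{prop}\label{prop:complete}
If $\liminf_k2^k\varphi(k)<\infty$ then a Turing complete c.e.\ set obeys
$\dd_\varphi$. In particular, such a set obeys $\cmax$.
\end{prop}

\begin{proof}
Choose $N$ such that the computable set $R=\{k\colon\varphi(k)\le N2^{-k}\}$
is infinite. For $t\ge1$ let $k_t$ be the least $k\in R$ with $k\ge\ell_t$.
Let $y_t$ be the greatest $y<t$ such that $y=0$ or $\ell_y\le k_t$. Looking
ahead by one stage, put $\seq{y_t,k_t}$ into $D$ at stage $t-1$. The cost is
at most
\[
\dd_\varphi(y_t,t-1)\le\varphi(k_t)\le N\delta_t .
\]
So $D\models\dd_\varphi$.

With oracle $D$ we compute $\BB(k)$ by recursion on $k\in R$. Start with
$y=\BB(k^-)$, where $k^-$ is the predecessor of $k$ in $R$, or with $y=0$ if
there is none. If there is $t>y$ with $\ell_t\le k$, then the least such $t$
has $k_t=k$ and $y_t=y$. So such a $t$ exists if and only if
$\seq{y,k}\in D$. If it does, replace $y$ by the least such $t$ and repeat.
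The process ends with $y=\BB(k)$. Thus $D$ computes the domain of $\UM$, and
hence $\Halt$.
\end{proof}

\begin{thm}\label{thm:scale}
$\Mod(\dd_\varphi)$ is a cost ideal if and only if
\[
\varphi(k)\lesssim\varphi(k+1)\quad\text{and}\quad
\lim_k2^k\varphi(k)=\infty .
\]
\end{thm}

\begin{proof}
$\Leftarrow$: By the second condition $\dd_\varphi$ is dominant. Let $f$ be
computable in a model. By Corollary~\ref{cor:alpha} and the first condition,
$\varphi(\alpha(x))\lesssim\varphi(\alpha(f(x)))$. Now apply
Theorem~\ref{thm:criterion}.

$\Rightarrow$: The second condition holds by
Proposition~\ref{prop:complete}. If $x=\BB(k)>0$ then
$\alpha(x-1)\le k<\alpha(x)$. So Theorem~\ref{thm:criterion}, applied to the
successor function, gives
\[
\varphi(k)\le\varphi(\alpha(x-1))\lesssim\varphi(\alpha(x))\le\varphi(k+1).
\qedhere
\]
\end{proof}

\section{Cost ideals above the $K$-trivial sets}\label{s:single}

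To obtain a cost ideal that contains all the $K$-trivial sets, we cut off a
rescaling of $\cmax$ by the tails of $\Om$.

\subsection{The cost functions $\cc_\Lambda$}

A \emph{gauge} is an unbounded function $\Lambda\colon\NN\to\NN$ together with
a computable integer approximation $\Lambda_s(k)$ that is nonincreasing in $s$
and satisfies
\[
\Lambda_s(0)=1,\qquad \Lambda_s(k)\le\Lambda_s(k+1)\le\Lambda_s(k)+1 .
\]
The gauge $\Lambda_s(k)=k+1$ suffices for Theorem~\ref{thm:main}. The general
case is needed for Theorem~\ref{thm:boundary}. Given a gauge, let
$h_t=\Lambda_t(\ell_t)\,\delta_t$ and
\[
\cc_\Lambda(x,s)=\max_{x<t\le s}\ \min(h_t,\ \Om_s-\Om_t).
\]
This cost function is admissible, $\cc_\Lambda\le\cc_\Om$, and
\begin{equation}\label{eq:limit}
\uc_\Lambda(x)=\sup_{t>x}\ \min(h_t,\ \Om-\Om_t).
\end{equation}
Since $h_t\le(\ell_t+1)\delta_t$ tends to $0$, we can let
$H(x)=\max_{t>x}h_t$. Let $\varphi(k)=\Lambda(k)2^{-k}$, and note that
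$\varphi(k)/2\le\varphi(k+1)\le\varphi(k)$.

\begin{lemma}\label{lem:H}
$H\asymp\varphi\circ\alpha$, and $\cc_\Lambda$ is dominant.
\end{lemma}

\begin{proof}
Take $t>x$ with $\ell_t=\alpha(x)$. Then
$h_t\ge\varphi(\alpha(x))=\Lambda(\alpha(x))\mu(x)$. So
$H\ge\varphi\circ\alpha$, and
\[
\frac{\uc_\Lambda(x)}{\mu(x)}\ge
\min\Bigl(\Lambda(\alpha(x)),\ \frac{\Om-\Om_t}{\delta_t}\Bigr).
\]
The right side tends to infinity with $x$, because $\cc_\Om$ is dominant.
Hence $\cc_\Lambda$ is dominant.

For the upper bound on $H$, let $\eps_r$ be the sum of the numbers
$(k+1)2^{-k}$ over those $k\in\{\ell_1,\dots,\ell_r\}$ with
$\Lambda_r(k)\ne\Lambda_{r-1}(k)$. The approximation at $k$ changes at most
$k$ times, so $\seq{\eps_r}$ is summable. Let $t>x$. If
$\Lambda_t(\ell_t)=\Lambda(\ell_t)$ then
$h_t=\varphi(\ell_t)\le\varphi(\alpha(x))$. Otherwise the approximation at
$\ell_t$ changes at a stage $r>t$, and
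$h_t\le\eps_r\lesssim\mu(r)\le\mu(x)\le\varphi(\alpha(x))$.
\end{proof}

\subsection{Downward closure}

A $K$-trivial set cannot speed up the approximation of $\Om$ by more than a
constant factor, because $\Om$ is random relative to it~\cite{BD,GMN}. The
models of $\cc_\Lambda$ need not leave $\Om$ random. We show that a speed-up
of $\uc_\Lambda$ would nonetheless yield an \emph{unrelativized} Solovay test
that captures $\Om$. The nested runs in the proof are modelled on the golden
run method of~\cite{Nies:AM}. Since a Solovay test may have any finite total
measure, we need neither coding constants nor a bound on the depth of nesting.

\begin{thm}\label{thm:gauge}
For each gauge $\Lambda$, the class $\Mod(\cc_\Lambda)$ is a cost ideal.
\end{thm}

\begin{proof}
Write $\cc=\cc_\Lambda$. Let $A$ be a c.e.\ model of $\cc$, and let $u$ be the
use of a regular reduction of some set to $A$. By Lemma~\ref{lem:transfer} it
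suffices to show that $\uc\lesssim\uc\circ u$.

Below, $w$ ranges over the positive integers. By Corollary~\ref{cor:alpha} and
Fact~\ref{fact:mu}, $\alpha(u(w))\le\alpha(w-1)+O(1)$. So Lemma~\ref{lem:H}
gives $h_w\le H(w-1)\lesssim H(u(w))$. Fix a rational $\kappa\in(0,1]$ such
that for each $w$ there is $t>u(w)$ with $h_t\ge\kappa h_w$.

Say that $w$ is \emph{ready} at stage $s$ if $u_s(w)$ is defined and there is
$t$ such that $u_s(w)<t\le s$ and $h_t\ge\kappa h_w$. In this case let
$g_s(w)=\Om_s-\Om_t$ for the least such $t$. If $w$ is not ready, let
$g_s(w)=0$. Say that $w$ is \emph{injured} at stage $s$ if it is ready at
$s-1$ and $A$ changes below $u_{s-1}(w)$ at $s$. By~\eqref{eq:pay},
\begin{equation}\label{eq:injury}
w\text{ is injured at }s\quad\Rightarrow\quad
\min(\kappa h_w,\ g_{s-1}(w))\le a_s .
\end{equation}
If $w$ is ready at $s-1$ and not injured at $s$, then it is ready at $s$ and
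$g_s(w)=g_{s-1}(w)+\delta_s$.

From some stage on, $w$ is ready and not injured. So $g_s(w)$ eventually
increases to a limit $g(w)$, and $\uc(u(w))\ge\min(\kappa h_w,g(w))$. We will
show that
\begin{equation}\label{eq:goal}
\min(h_w,\ \Om-\Om_w)\lesssim g(w).
\end{equation}
This suffices: for $w>x$ it gives
$\min(h_w,\Om-\Om_w)\lesssim\uc(u(w))\le\uc(u(x))$, whence
$\uc\lesssim\uc\circ u$ by~\eqref{eq:limit}.

For a rational $\eta\in(0,\kappa]$ and $i\in\NN$, define the \emph{deficit}
\[
\Delta_s(\eta,i)=\max_{1\le w\le i}
\bigl(\eta\min(h_w,\ \Om_i-\Om_w)-g_s(w)\bigr)^+,
\]
where $z^+=\max(z,0)$.

\begin{claim}\label{cl:deficit}
\mbox{}
\begin{itemize}
\item[(i)] $\Delta_s(\eta,i+1)\le\Delta_s(\eta,i)+\eta\delta_{i+1}$.
\item[(ii)] $\Delta_s(\eta,i)\le\Delta_{s-1}(\eta,i)+a_s$.
\item[(iii)] If no $w\le i$ is injured at $s$, then
$\Delta_s(\eta,i)\le\Delta_{s-1}(\eta,i)$. If in addition all $w\le i$ are
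ready at $s-1$, then $\Delta_s(\eta,i)=(\Delta_{s-1}(\eta,i)-\delta_s)^+$.
\end{itemize}
\end{claim}

For (i), the new term for $w=i+1$ is $0$, and each old term grows by at most
$\eta\delta_{i+1}$. Statement (iii) follows from the behaviour of $g_s(w)$
described above. For (ii) we only need to consider an injured $w$. Let
$T=\eta\min(h_w,\Om_i-\Om_w)$. Since $T\le\kappa h_w$, \eqref{eq:injury} gives
\[
T=(T-g_{s-1}(w))^++\min(T,g_{s-1}(w))\le\Delta_{s-1}(\eta,i)+a_s .
\]
The term for $w$ at stage $s$ is at most $T$. This proves the claim.

\medskip

We now enumerate open intervals $V_r$. The idea is to let an interval follow
$\Om_s$ only while each increase of $\Om$ reduces a deficit. We maintain a
finite list of \emph{runs}, which is empty at first. A run has a fixed
parameter $\eta$ and a counter $i$. It is either \emph{waiting} or
\emph{holds} one of the intervals.

\head{Construction.} At stage $s>0$, find the first run in the list to which
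one of the following cases applies. If there is such a run, it \emph{acts}
according to the first case that applies, and all later runs are removed from
the list.
\begin{itemize}
\item[(a)] Some $w\le i$ is injured at $s$. The run releases its interval, if
it holds one, and is now waiting.
\item[(b)] $\Delta_s(\eta,i)=0$. The run increases $i$ by $1$, releases its
interval, if it holds one, and is now waiting.
\item[(c)] The run is waiting and all $w\le i$ are ready at $s$. The run now
holds $V_s$.
\end{itemize}
Next, for each $r$ such that a run in the list holds $V_r$, enumerate
$(\Om_r,\Om_s+2^{-r})$ into $V_r$. Finally, append a waiting run with
$\eta=\kappa2^{-s}$ and $i=0$ to the list.

\begin{claim}\label{cl:test}
The sum of the lengths of the $V_r$ is finite.
\end{claim}

We follow the deficit of a run, evaluated at the end of each stage for its
current counter, as long as the run is in the list. It starts at $0$ and is
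never negative. If the run survives stage $s$ and does not act by (a), then no
$w\le i$ is injured at $s$. So by Claim~\ref{cl:deficit}, the deficit can only
increase in two ways. It can increase by at most $a_s$ when the run acts by
(a) at stage $s$. It can increase by at most $\eta$ in total through (b).

Suppose the run still holds $V_r$ at the end of a stage $s>r$. Then it has not
acted since stage $r$. So all $w\le i$ have stayed ready, and the deficit at
$s$ is positive. By Claim~\ref{cl:deficit}(iii), the deficit has dropped by
exactly $\delta_s$ at stage $s$. This is the amount by which $V_r$ has grown.

A nonempty $V_r$ starts with length $2^{-r}$, and at most one run acts at each
stage. So the sum of the lengths is at most
\[
\sum_{r>0}2^{-r}+\sum_{s>0}\kappa2^{-s}+\sum_{s>0}a_s<\infty .
\]
This proves the claim.

\begin{claim}\label{cl:capture}
If \eqref{eq:goal} fails then $\Om\in V_r$ for infinitely many $r$.
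\end{claim}

We show by induction on $n$ that from some stage on, the $n$-th place in the
list is taken by a fixed run that holds a fixed interval and does not act.
Once the earlier runs have stopped acting, the $n$-th run is never removed.
Let $\eta$ be its parameter. Since \eqref{eq:goal} fails, there are $w$ and
$i_0\ge w$ such that
\[
g(w)<\eta\min(h_w,\ \Om_{i_0}-\Om_w).
\]
Then at each large stage $s$ we have $\Delta_s(\eta,i)>0$ for all $i\ge i_0$.
So the counter of the run reaches a final value $i$. Eventually all $w\le i$
are ready and are no longer injured. After that the run acts at most once
more, by (c), and it holds an interval forever. This completes the induction.

An interval $V_r$ that is held forever equals $(\Om_r,\Om+2^{-r})$, so it
contains $\Om$. Distinct runs hold intervals with distinct indices. This
proves the claim.

\medskip

By Claim~\ref{cl:test}, $\seq{V_r}$ is a Solovay test. Since $\Om$ is
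ML-random, Claim~\ref{cl:capture} shows that \eqref{eq:goal} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
Let $\Lambda$ be any gauge. By Theorem~\ref{thm:gauge} and Lemma~\ref{lem:H},
$\Mod(\cc_\Lambda)$ is a cost ideal contained in $\DD$. It contains the
$K$-trivial sets because $\cc_\Lambda\le\cc_\Om$. We have
\[
\uc_\Lambda(x)\le H(x)\lesssim(\alpha(x)+1)\mu(x).
\]
By Facts~\ref{fact:gap} and~\ref{fact:known}(ii),
$\cc_\Lambda\not\to\cc_\Om$. So some model of $\cc_\Lambda$ is not
$K$-trivial. A c.e.\ model above it is not $K$-trivial either.
\end{proof}

\subsection{There is no largest cost ideal}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
If $\cmax\to\dd$, then by Theorem~\ref{thm:lower} every cost ideal is
contained in $\Mod(\dd)$.

Now suppose that $\cmax\not\to\dd$, so that $\ud/\mu$ is unbounded. Using
$\Halt$ we can find for each $n\ge1$ a number $x_n$ with
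$\ud(x_n)>n^2\mu(x_n)$. Let $k(n,r)$ be a computable approximation of the
$\DII$ function $n\mapsto\alpha(x_n)$. Let
\begin{align*}
k_{n,s}&=n+\max\{k(m,r)\colon 1\le m\le n,\ r\le s\},\\
\Lambda_s(k)&=1+\#\{n\ge1\colon k_{n,s}\le k\}.
\end{align*}
The numbers $k_{n,s}$ are strictly increasing in $n$ and nondecreasing in $s$.
For each $n$ they reach a limit, which exceeds $\alpha(x_n)$. So $\Lambda$ is
a gauge and $\Lambda(\alpha(x_n))\le n$. By Lemma~\ref{lem:H},
\[
\uc_\Lambda(x_n)\le H(x_n)\lesssim n\mu(x_n)<\ud(x_n)/n .
\]
By Fact~\ref{fact:known}(ii), some member of the cost ideal
$\Mod(\cc_\Lambda)$ does not obey $\dd$.

A largest cost ideal would therefore contain $\Mod(\cmax)$. By
Proposition~\ref{prop:complete} it would contain a Turing complete set, which
is impossible.
\end{proof}

The proof shows that an admissible cost function obeyed by all members of
$\DD$ is obeyed by all models of $\cmax$. So $\DD$ itself is not axiomatized
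by any family of admissible cost functions.

\section{Lowness for a cost function}\label{s:lowness}

\begin{proof}[Proof of Theorem~\ref{thm:lowness}]
$\Rightarrow$: We show that a $K$-trivial set $B$ is low for $\cc_\Om$.
By~\cite{Nies:AM}, $B$ is low for $K$, that is, $K(w)\le K^B(w)+O(1)$. Hence
\[
\sum_{w>x}2^{-K^B(w)}\lesssim\Om-\Om_x .
\]
Let $X$ have a $B$-computable approximation of finite $\cc_\Om$-cost. By
Fact~\ref{fact:known}(ii) and (iii) relative to $B$, the set $X$ is
$K$-trivial relative to $B$. So, up to additive constants,
$K(X\uhr n)\le K^B(X\uhr n)\le K^B(n)\le K(n)$. Thus $X\models\cc_\Om$.

\medskip

$\Leftarrow$: Let $B$ be low for an admissible $\cc$. The $B$-computable
approximation $B\cap[0,s]$ of $B$ has cost $0$. So $B\models\cc$, and in
particular $B$ is $\DII$.

Let $\seq{\delta^B_n}_{n\ge1}$ be the relativization of $\seq{\delta_n}$ to
$B$. Its sum $\Om^B$ is ML-random relative to $B$. Using $B$, we build an
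approximation $\seq{X_s}$ that forces each computable approximation of its
limit to pay for the increments of $\Om^B$.

Strategy $e$ plays against $E^e$ as in Subsection~\ref{ss:moves}. It goes
through rounds $n=1,2,\dots$. The goal of round $n$ is
$q=2^{-e}\delta^B_n$.

\head{Construction.} At stage $s$, each strategy $e<s$ does the following.
Suppose it is in round $n$. Let $x$ be the least number of the form
$\seq{e,n,m}$ such that $\cc(x,s)\le q$. If $x$ is playable via some
$j\ge n$, the strategy makes the move $(x,j)$ and \emph{spends} $\cc(x,s)$.
Once it has spent at least $q$ in this round, it passes to round $n+1$.

\head{Verification.} The strategy spends at most $2q$ in a round. So the total
cost of $\seq{X_s}$ is at most $\sum_{e,n}2^{1-e}\delta^B_n$, which is finite.
Within a round, $x$ is nondecreasing, and it is bounded by the limit
condition. At the final $x$, the amounts spent per move are positive and
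nondecreasing. So each round has only finitely many moves. Hence
$X=\lim_sX_s$ exists.

Since $B$ is low for $\cc$, some $E^e$ is an approximation of $X$ with finite
total cost. Let $p_t$ be its cost at stage $t$. Different strategies change
different numbers, so Lemma~\ref{lem:moves} applies to strategy $e$. By (ii)
of the lemma, it completes every round. A move $(x,j)$ in a round $m\ge n$ has
$j\ge n$, and $\cc(x,j)$ is at least half the amount spent. By (i) of the
lemma and Fact~\ref{fact:known}(iii),
\[
2^{-e-1}\sum_{m\ge n}\delta^B_m\le\sum_{t>n}p_t\lesssim\Om-\Om_n .
\]
Thus $\Om^B$ is Solovay reducible to $\Om$ relative to $B$. ML-randomness of
left-c.e.\ reals is closed upward under Solovay reducibility
(Solovay; see \cite[Ch.~9]{DH}), and this relativizes. So $\Om$ is ML-random
relative to $B$.

We also have $B\leT\Halt\equiv_T\Om$. Hirschfeldt, Nies and
Stephan~\cite{HNS} showed that a set computable from a sequence that is
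ML-random relative to it is $K$-trivial. So $B$ is $K$-trivial.
\end{proof}

\section{Non-monotonic cost functions and minimal pairs}\label{s:minpair}

Every cost function with the limit condition has an incomputable c.e.\ model
\cite[Thm.~2.7]{Nies:calculus}. Two monotonic ones have such a model in
common, because their sum has the limit condition. Nies conjectured that
without monotonicity the opposite can happen. We confirm this.

\begin{thm}
There are cost functions $\cc_0,\cc_1$ with the limit condition such that,
whenever $A^0\models\cc_0$ and $A^1\models\cc_1$, every set Turing below both
$A^0$ and $A^1$ is computable.
\end{thm}

\begin{proof}
We follow the minimal pair construction of Lachlan and Yates (see
\cite[Ch.~IX]{Soare}), with costs in place of restraints. There is one new
difficulty. We must define $\cc_i(x,s)$ at stage $s$, but may see the $s$-th
term of an approximation only much later. So a restraint has to be imposed
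before we know the use it should protect. If it turns out to be too small, we
suspend it for one stage and try a larger one.

List all quadruples $(\seq{A^0_j},\seq{A^1_j},\Phi_0,\Phi_1)$ of two partial
computable sequences of finite sets and two Turing functionals. The strategies
are the nodes of the tree $\{\infty,\mathsf d,\mathsf w\}^{<\omega}$, where
$\infty<\mathsf d<\mathsf w$. A node $\beta$ of length $e$ works on the $e$-th
quadruple. When it is \emph{active}, it has a length $n$, a side
$i\in\{0,1\}$, restraints $r_0,r_1$, and a time $t$.

\head{Strategy $\beta$, when visited at stage $s$.} If $\beta$ is not active,
it becomes active with $n=i=r_0=r_1=0$ and $t=s+1$, and gives outcome
$\mathsf w$.

Otherwise it looks for the least $j\in[t,s)$ for which we see, within $s$
steps, that $\Phi_0(A^0_j)\uhr n$ and $\Phi_1(A^1_j)\uhr n$ converge and are
equal. If there is none, it gives outcome $\mathsf w$. If $j$ exists, let
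$o=\infty$ if the use of $\Phi_i(A^i_j)\uhr n$ is at most $r_i$, and
$o=\mathsf d$ otherwise. Let $m$ be the number of times $\beta$ has given
outcome $o$ since it last became active. If $s\equiv m\pmod2$, it gives
outcome $\mathsf w$. If not, it gives outcome $o$ and does the following.
\begin{itemize}
\item[1.] If $o=\infty$, it \emph{declares} the common string of length $n$,
increases $n$ by $1$, and replaces $i$ by $1-i$.
\item[2.] For its current side $i$, it lets $r_i=s$ and \emph{suspends} $r_i$
for this stage. It lets $t=s+1$.
\end{itemize}

\head{Construction.} At stage $s$ visit $s$ nodes, starting at the root and
following the outcomes. Make all nodes to the right of this path inactive. Let
$\cc_i(x,s)$ be the maximum of $2^{-|\beta|}$ over the active nodes $\beta$
whose restraint $r_i$ exceeds $x$ and is not suspended.

\head{Verification.} The true path is the leftmost path whose nodes are
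visited infinitely often. Each node on it is eventually active forever. It is
also visited at infinitely many stages of either parity. This follows by
induction, because successive outcomes $\infty$ of a node occur at stages of
alternating parity, and so do successive outcomes $\mathsf d$. Note also that
a node giving outcome $\infty$ at stage $s$ suspends $r_i$ for
$i\equiv s\pmod2$.

\begin{claim}
Each $\cc_i$ has the limit condition.
\end{claim}

Let $\gamma$ be the node of length $e$ on the true path. Consider the large
stages $s\equiv i\pmod 2$ at which $\gamma$ is visited, and an active node
$\beta$ of length less than $e$. If $\beta$ is to the left of $\gamma$, or
$\beta\mathsf w\preceq\gamma$, then the restraints of $\beta$ no longer
change. If $\beta\infty\preceq\gamma$ then its restraint $r_i$ is suspended.
If $\beta\mathsf d\preceq\gamma$ then the side of $\beta$ no longer changes;
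the restraint on that side is suspended, and the other one is constant. So
there is $R$ such that $\cc_i(x,s)\le2^{-e}$ for all $x\ge R$ at these stages.
This proves the claim.

\medskip

Now suppose that the $e$-th quadruple has approximations $\seq{A^i_j}$ of
finite $\cc_i$-cost, and $\Phi_0(A^0)=\Phi_1(A^1)=Z$. Let $\beta$ be the node
of length $e$ on the true path.

\begin{claim}
The node $\beta$ gives outcome $\infty$ infinitely often.
\end{claim}

Otherwise $n$ and $i$ reach final values. For all large $j$, the two
computations converge, agree, and have their true uses. If outcome
$\mathsf d$ occurred infinitely often, then $t$ and $r_i$ would tend to
infinity, and eventually $o=\mathsf d$ would be impossible. So eventually the
outcome is always $\mathsf w$, and $t$ is fixed. Then the search eventually
always finds the same $j$, and hence the same $o$. Since $\beta$ is visited at
stages of both parities, it gives outcome $o$ once more. This contradiction
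proves the claim.

\medskip

Choose $j_0$ such that neither approximation has a cost of $2^{-e}$ or more at
a stage after $j_0$. Consider two successive declarations of $\beta$ after it
last became active, made at stages $s<s'$ via numbers $j<j'$, where
$j\ge j_0$. Let $i$, $r_i$ and $t$ have the values they had just before the
first one. The restraint $r_i$ was set at stage $t-1$. It is neither changed
nor suspended at the stages in $[t,s')$, and these include the stages in
$(j,j']$. A change of $A^i\uhr{r_i}$ at such a stage would cost at least
$2^{-e}$. So $A^i_j\uhr{r_i}=A^i_{j'}\uhr{r_i}$, and the second declared
string extends the first.

Thus, from some point on, the declared strings form a computable increasing
chain. The numbers $j$ tend to infinity, so the union of this chain is $Z$.
Hence $Z$ is computable.
\end{proof}

Two questions about $\DD$ remain open. Theorem~\ref{thm:lower} gives
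$\liminf_x\uc(x)/\mu(x)>0$ for every cost ideal, while dominance asks that the
limit be infinite; we do not know whether every cost ideal is contained in
$\DD$. We also do not know whether $\DD$, like the class of $K$-trivial sets,
can be characterized by a condition of weakness as an oracle.

\begin{thebibliography}{99}

\bibitem{Andreev}
M.~Andreev.
\newblock Busy beavers and Kolmogorov complexity.
\newblock arXiv:1703.05170.

\bibitem{BD}
G.~Barmpalias and R.~Downey.
\newblock Exact pairs for the ideal of the $K$-trivial sequences in the Turing
degrees.
\newblock {\em J. Symbolic Logic}, 79:676--692, 2014.

\bibitem{BS}
L.~Bienvenu and A.~Shen.
\newblock Random semicomputable reals revisited.
\newblock arXiv:1110.5028.

\bibitem{DH}
R.~Downey and D.~Hirschfeldt.
\newblock {\em Algorithmic Randomness and Complexity}.
\newblock Springer, 2010.

\bibitem{Gacs}
P.~G\'acs.
\newblock On the relation between descriptional complexity and algorithmic
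probability.
\newblock {\em Theoret. Comput. Sci.}, 22:71--93, 1983.

\bibitem{GMN}
N.~Greenberg, J.~S. Miller, and A.~Nies.
\newblock Computing from projections of random points.
\newblock arXiv:1707.00256.

\bibitem{GMNT}
N.~Greenberg, J.~S. Miller, A.~Nies, and D.~Turetsky.
\newblock Martin-L\"of reducibility and cost functions.
\newblock arXiv:1707.00258.

\bibitem{GN}
N.~Greenberg and A.~Nies.
\newblock Benign cost functions and lowness properties.
\newblock {\em J. Symbolic Logic}, 76:289--312, 2011.

\bibitem{HNS}
D.~Hirschfeldt, A.~Nies, and F.~Stephan.
\newblock Using random sets as oracles.
\newblock {\em J. Lond. Math. Soc. (2)}, 75:610--622, 2007.

\bibitem{KS:01}
A.~Ku\v{c}era and T.~Slaman.
\newblock Randomness and recursive enumerability.
\newblock {\em SIAM J. Comput.}, 31:199--211, 2001.

\bibitem{KS:09}
A.~Ku\v{c}era and T.~Slaman.
\newblock Low upper bounds of ideals.
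\newblock {\em J. Symbolic Logic}, 74:517--534, 2009.

\bibitem{MN}
A.~Melnikov and A.~Nies.
\newblock $K$-triviality in computable metric spaces.
\newblock {\em Proc. Amer. Math. Soc.}, 141:2885--2899, 2013.

\bibitem{Nies:AM}
A.~Nies.
\newblock Lowness properties and randomness.
\newblock {\em Adv. Math.}, 197:274--305, 2005.

\bibitem{Nies:book}
A.~Nies.
\newblock {\em Computability and Randomness}.
\newblock Oxford University Press, 2009.

\bibitem{Nies:calculus}
A.~Nies.
\newblock Calculus of cost functions.
\newblock arXiv:1703.01577, 2017.

\bibitem{Soare}
R.~I. Soare.
\newblock {\em Recursively Enumerable Sets and Degrees}.
\newblock Springer, 1987.

\end{thebibliography}

\end{document}
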